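\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assB}{\textbf{B}\hspace{-3pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bd}{\bar{d}}
\newcommand{\tm}{\mathtt{m}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tN}{\mathtt{N}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\ts}{\theta^{\star}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lp}[2]{\lVert #2\rVert_{\mathrm{L}^{#1}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{Maximum entropy sampling with SOUL: a short convergence proof}
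\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum entropy texture model can be fitted by alternating Langevin steps on
the image with gradient steps on the parameter, a scheme known as SOUL.
De Bortoli, Desolneux, Durmus, Galerne and Leclaire bounded its error with
constants polynomial in the dimension, both for strongly convex and for
non-convex potentials. We give a short, self-contained proof of their two
theorems. It uses no ergodic property of the discretized chain. We prove one
gradient estimate for the Poisson equation of the Langevin diffusion, and the
result then follows from It\^o's formula and a summation by parts. The same
argument covers fixed and varying batch sizes, needs fewer assumptions, and gives
an explicit power of the dimension.
\end{abstract}

\section{Introduction}

In the macrocanonical approach to texture synthesis, which goes back to
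\cite{zhu}, an image is drawn from the law of largest entropy among those that
reproduce given features on average. This law belongs to an exponential family,
and its parameter minimizes a convex function whose gradient is an intractable
expectation. The SOUL algorithm \cite{soul} estimates this gradient along an
unadjusted Langevin chain, which is never restarted while the parameter moves.

The main results of De Bortoli, Desolneux, Durmus, Galerne and Leclaire
\cite[Theorems 8 and 9]{source} bound the optimization error of SOUL with
constants polynomial in the dimension $d$ of the image. The first treats strongly
convex potentials. The second allows a non-convex perturbation with bounded
gradient, as needed for neural network features. Their proofs study the Langevin
\emph{chain}. They establish its geometric ergodicity, compare its invariant law
with the target, and control the dependence of its kernel, invariant law and
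Poisson solution on the parameter. The two theorems use different metrics, and
fixed and varying batch sizes are treated separately.

The contribution of this paper is a proof that needs none of these steps. We
solve the Poisson equation of the Langevin \emph{diffusion}. Since the chain and
the diffusion have the same noise, It\^o's formula along the chain leaves an error
that involves only the first derivative of the solution. We bound this derivative
by the \emph{size} of the right-hand side, with no reference to its regularity.
For that reason the same bound applies to the difference of the solutions at two
parameters, and shows that the solution is Lipschitz in the parameter. The outcome
is a single inequality, which contains all four bounds of
\cite[Theorems 8 and 9]{source}.

Section~\ref{sec:notation} fixes the notation and the model. We review earlier
work in Section~\ref{sec:previous}, recall the algorithm in
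Section~\ref{sec:soul}, and state the results in Section~\ref{sec:main}.
Appendix~\ref{app} contains the complete proofs.

\section{Notation and model}
\label{sec:notation}

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm of a vector and the operator norm
of a matrix, $\D F$ for the Jacobian matrix of $F$, and $\pi(f)=\int f\,\dd\pi$.
For a random vector $Y$, $\Lp{q}{Y}=\E[\norm{Y}^q]^{1/q}$. The Euclidean
projection onto a closed convex set $\K$ is $\Pi_\K$. Differential operators act
on vector-valued functions coordinate by coordinate.

\subsection{Maximum entropy models}

Let $\mu$ be a reference probability measure on $\R^d$ and let $F:\R^d\to\R^p$ be
the features. Set
\[
L(\theta)=\log\int e^{-\ps{\theta}{F}}\dd\mu ,\qquad
\Theta_F=\{\theta\in\R^p: L(\theta)<\infty\},\qquad
\dd\pi_\theta=e^{-\ps{\theta}{F}-L(\theta)}\dd\mu .
\]
As for any exponential family \cite{brown}, $L$ is convex and smooth on the
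interior of $\Theta_F$, where $\nabla L(\theta)=-\pi_\theta(F)$. At a critical
point of $L$, the measure $\pi_\theta$ has the least entropy relative to $\mu$
among the laws under which $F$ is centered. The task is therefore to minimize $L$.

\section{Sampling from macrocanonical models}

\subsection{Previous work}
\label{sec:previous}

The proofs in \cite{source} build on the general convergence theory of SOUL
\cite{soul} and on the contraction estimates for Euler schemes of \cite{back}. We
are not aware of another proof of these two theorems. Qiu and Wang \cite{qiu}
analyze a related scheme with underdamped dynamics, growing batches and very smooth
data. Two-time-scale diffusions that model such algorithms are studied in
\cite{wang,aos,oad}, with fluctuations controlled through Poisson equations in the
tradition of \cite{pv}. These works concern other dynamics and other assumptions.

The tools that we combine all have precedents. Handling Markovian noise by a
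Poisson equation and a summation by parts is classical \cite{bmp}. The inequality
for the perturbed gradient step, and the comparison with the exact step, are taken
from \cite{afm}. Mattingly, Stuart and Tretyakov \cite{mst} used the Poisson
equation of the diffusion to study time averages of numerical schemes with a fixed
target. Reflection coupling is due to Lindvall and Rogers \cite{lr}. It yields
dimension-free contraction rates \cite{eberle}, gradient bounds for bounded data
\cite{pw}, and derivative bounds for Poisson equations \cite{gdvm}. The closest
antecedent of Lemma~\ref{lem:coupling} is the work of Eberle, Guillin and Zimmer
\cite{egz}, who, following \cite{hms}, multiply a concave function of the distance
by a Lyapunov weight. We need only a time-integrated bound and no rate, so both
factors can be written down directly.

\subsection{SOUL algorithm}
\label{sec:soul}

\begin{assB}\label{B1}
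The measure $\mu$ has a Lebesgue density proportional to $e^{-r}$, for a
measurable function $r:\R^d\to\R$.
\end{assB}

Then $\pi_\theta$ has a density proportional to $e^{-U_\theta}$, where
$U_\theta=\ps{\theta}{F}+r$. Fix a convex compact set $\K\subset\R^p$, initial
points $\theta_0\in\K$ and $X_0^0\in\R^d$, positive stepsizes $(\gamma_k)_{k\ge0}$
and $(\delta_k)_{k\ge1}$, and positive integers $(m_k)_{k\ge0}$. With independent
standard Gaussian vectors $Z_j^k$, the algorithm reads, for $k\ge0$ and
$0\le j<m_k$,
\begin{equation}\label{eq:soul}
\begin{aligned}
X_{j+1}^k&=X_j^k-\gamma_k\nabla U_{\theta_k}(X_j^k)+\sqrt{2\gamma_k}\,Z_{j+1}^k,
&X_0^{k+1}&=X_{m_k}^k,\\
\theta_{k+1}&=\Pi_\K[\theta_k+\delta_{k+1}H_k],
&H_k&=m_k^{-1}\textstyle\sum_{j=1}^{m_k}F(X_j^k).
\end{aligned}
\end{equation}

\subsection{Main results}
\label{sec:main}

Let $\alpha\ge1$. The next two assumptions are also among those of \cite{source}.

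\begin{assB}[$\alpha$]\label{B2}
The non-empty convex compact set $\K$ lies in the interior of $\Theta_F$ and in
the closed ball of radius $R_\K$ about $0$. The map $F$ is differentiable and, for
all $x,y\in\R^d$,
\[
\norm{F(x)-F(y)}\le\tM\,(1+\norm{x}^{\alpha-1}+\norm{y}^{\alpha-1})\norm{x-y}.
\]
\end{assB}

\begin{assB}\label{B3}
There are $\tm,\tN>0$, $\tb\ge0$ and $x^\star\in\R^d$ such that, for every
$\theta\in\K$, we can write $U_\theta=U_{1,\theta}+U_{2,\theta}$ where
\begin{enumerate}[label=(\alph*),nosep]
\item both terms are differentiable, with $\tN$-Lipschitz gradients;
\item $U_{1,\theta}$ is $\tm$-strongly convex and is minimal at $x^\star$;
\item $\norm{\nabla U_{2,\theta}}\le\tb$ on $\R^d$.
\end{enumerate}
\end{assB}

We collect the dimension and the size of the data in the single number
\[
\bd=d+\norm{x^\star}^2+\norm{X_0^0}^2+\norm{F(0)}^{2/\alpha},
\]
and we put
\[
w_k=\frac{\delta_{k+1}}{m_k\gamma_k},\qquad
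\mathcal{V}_n=w_{n-1}+\sum_{k=1}^{n-1}|w_k-w_{k-1}| .
\]
Thus $w_k$ is the ratio of the time elapsed for the parameter to the time elapsed
for the image during iteration $k$.

\begin{theorem}\label{thm}
Assume \textup{\textbf{B}\ref{B1}}, \textup{\textbf{B}\ref{B2}($\alpha$)} and
\textup{\textbf{B}\ref{B3}}. Suppose that $\gamma_k\le\min(\tm/\tN^2,1)$ and
$\delta_{k+1}\sup_\K\norm{\nabla^2L}\le1$ for all $k\ge0$. Then, for all $n\ge1$,
\[
\E\Big[\sum_{k=1}^n\delta_k\big\{L(\theta_k)-\min_\K L\big\}\Big]
\le 2R_\K^2+C\bd^{\,2\alpha}\Big(
\sum_{k=0}^{n-1}(\delta_{k+1}+\delta_{k+1}^2)\gamma_k^{1/2}
+\sum_{k=0}^{n-1}\delta_{k+1}w_k+\mathcal{V}_n\Big),
\]
where $C$ depends only on $\alpha,\tm,\tN,\tb,\tM$ and $R_\K$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:thm}.
\end{proof}

For monotone stepsizes the bound takes the form used in \cite{source}.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm}, let $(\gamma_k)$ and $(\delta_k)$ be
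non-increasing. Then, for all $n\ge1$,
\[
\E\bigg[\frac{\sum_{k=1}^n\delta_kL(\theta_k)}{\sum_{k=1}^n\delta_k}-\min_\K L\bigg]
\le\frac{E_n}{\sum_{k=1}^n\delta_k},\qquad
E_n=C'\bd^{\,2\alpha}\Big(1+\sum_{k=0}^{n-1}\delta_{k+1}\gamma_k^{1/2}+T_n\Big),
\]
with either of the following choices.
\begin{enumerate}[label=(\alph*)]
\item If $m_k=m_0$ for all $k$ and
$\kappa=\sup_k|\delta_{k+1}-\delta_k|\delta_k^{-2}<\infty$, then
$C'=C(1+\delta_1+\kappa)$ and
\[
T_n=\sum_{k=0}^{n-1}\frac{\delta_{k+1}^2}{\gamma_k}
+\sum_{k=0}^{n-1}\delta_{k+1}\frac{\gamma_k-\gamma_{k+1}}{\gamma_{k+1}^2}
+\frac{\delta_{n+1}}{\gamma_n}.
\]
\item For arbitrary batch sizes, $C'=C(1+\delta_1)$ and
$T_n=\sum_{k=0}^{n-1}\delta_{k+1}/(m_k\gamma_k)$.
\end{enumerate}
Here again $C$ depends only on $\alpha,\tm,\tN,\tb,\tM$ and $R_\K$.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:cor}.
\end{proof}

Let us check that this contains the results of \cite{source}. Theorem~8 there
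assumes \textbf{B}\ref{B1}--\textbf{B}\ref{B3} with $U_{2,\theta}=0$ and
$\gamma_k<\min(\tm/(2\tN^2),1/2)$. Theorem~9 assumes
\textbf{B}\ref{B1}--\textbf{B}\ref{B3} with $\alpha=1$, a Lipschitz Jacobian
$\D F$, and $\gamma_k<\min(\tm/(8\tN^2),1/2)$. Both take monotone stepsizes with
$\delta_k\sup_\K\norm{\nabla^2L}<1$. Both also require an exponential moment of
$\mu$ and a global minimizer of $L$ in $\K$. So Corollary~\ref{cor} applies in
each case. Their conclusions have the shape of Corollary~\ref{cor}, with a
prefactor $C(1+d^\varpi)$ and with $T_n$ replaced as follows (all sums run over
$0\le k<n$):
\[
\begin{array}{ll}
\text{8(a), as in our (a):}&
\sum\delta_{k+1}^2\gamma_k^{-3/2}
+\sum\delta_{k+1}\gamma_{k+1}^{-5/2}(\gamma_k-\gamma_{k+1})^{1/2}
+\delta_{n+1}/\gamma_n,\\[3pt]
\text{9(a), as in our (a), }\gamma_k=\gamma_0\text{:}&
\sum\delta_{k+1}^2/\gamma_0+\delta_n/\gamma_0,\\[3pt]
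\text{8(b):}&
\sum\delta_{k+1}/(m_k\gamma_k)+\sum\delta_{k+1}^2\gamma_k
+\sum\delta_{k+1}^2/(m_k\gamma_k)^2,\\[3pt]
\text{9(b):}&
\sum\delta_{k+1}/(m_k\gamma_k)+\sum\delta_{k+1}^2 .
\end{array}
\]
Since $0<\gamma_{k+1}\le\gamma_k\le1$ and $\delta_{n+1}\le\delta_n$, each line
dominates our $T_n$ term by term. Both theorems follow, with $\varpi=2\alpha$, once
$\norm{x^\star}$, $\norm{X_0^0}$ and $\norm{F(0)}$ are absorbed in the constant.
These data also enter the constants of \cite{source}. In particular, the
non-convex theorem holds with $\varpi=2$.

Our constants do not involve the number $p$ of features. As is usual with
reflection coupling, they grow exponentially in $\tb^2/\tm$. We also note that, in
the arXiv version of \cite{source}, the intermediate estimates for Theorem~9(a)
appear to combine to $\sum\delta_{k+1}^2\gamma_0^{-3/2}$. The proof below gives the
smaller quantity $\sum\delta_{k+1}^2\gamma_0^{-1}$ announced in that theorem.

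\begin{thebibliography}{99}\small

\bibitem{aos} \"O.~D. Akyildiz, M.~Ottobre and I.~Souttar. A multiscale
perspective on maximum marginal likelihood estimation. arXiv:2406.04187, 2024.

\bibitem{afm} Y.~F. Atchad\'e, G.~Fort and E.~Moulines. On perturbed proximal
gradient algorithms. \emph{J. Mach. Learn. Res.} 18, 2017.

\bibitem{bmp} A.~Benveniste, M.~M\'etivier and P.~Priouret. \emph{Adaptive
Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem{brown} L.~D. Brown. \emph{Fundamentals of Statistical Exponential
Families}. IMS, 1986.

\bibitem{source} V.~De Bortoli, A.~Desolneux, A.~Durmus, B.~Galerne and
A.~Leclaire. Maximum entropy methods for texture synthesis: theory and practice.
\emph{SIAM J. Math. Data Sci.} 3, 2021. Theorem numbers refer to
arXiv:1912.01691, December 2019.

\bibitem{back} V.~De Bortoli and A.~Durmus. Convergence of diffusions and their
discretizations: from continuous to discrete processes and back.
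arXiv:1904.09808, 2019.

\bibitem{soul} V.~De Bortoli, A.~Durmus, M.~Pereyra and A.~F. Vidal. Efficient
stochastic optimisation by unadjusted Langevin Monte Carlo. \emph{Stat. Comput.}
31, 2021. arXiv:1906.12281.

\bibitem{eberle} A.~Eberle. Reflection couplings and contraction rates for
diffusions. \emph{Probab. Theory Related Fields} 166, 2016.

\bibitem{egz} A.~Eberle, A.~Guillin and R.~Zimmer. Quantitative Harris-type
theorems for diffusions and McKean--Vlasov processes. \emph{Trans. Amer. Math.
Soc.} 371, 2019.

\bibitem{gt} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential
Equations of Second Order}. Springer, second edition, 1983.

\bibitem{gdvm} J.~Gorham, A.~B. Duncan, S.~J. Vollmer and L.~Mackey. Measuring
sample quality with diffusions. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem{hms} M.~Hairer, J.~C. Mattingly and M.~Scheutzow. Asymptotic coupling
and a general form of Harris' theorem with applications to stochastic delay
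equations. \emph{Probab. Theory Related Fields} 149, 2011.

\bibitem{lr} T.~Lindvall and L.~C.~G. Rogers. Coupling of multidimensional
diffusions by reflection. \emph{Ann. Probab.} 14, 1986.

\bibitem{mst} J.~C. Mattingly, A.~M. Stuart and M.~V. Tretyakov. Convergence of
numerical time-averaging and stationary measures via Poisson equations.
\emph{SIAM J. Numer. Anal.} 48, 2010.

\bibitem{pv} E.~Pardoux and A.~Yu. Veretennikov. On the Poisson equation and
diffusion approximation, I and II. \emph{Ann. Probab.} 29, 2001, and 31, 2003.

\bibitem{pw} E.~Priola and F.-Y. Wang. Gradient estimates for diffusion
semigroups with singular coefficients. \emph{J. Funct. Anal.} 236, 2006.

\bibitem{qiu} Y.~Qiu and X.~Wang. Stochastic approximate gradient descent via the
Langevin algorithm. \emph{AAAI}, 2020. arXiv:2002.05519.

\bibitem{oad} P.~F. Valsecchi Oliva, \"O.~D. Akyildiz and A.~Duncan.
Uniform-in-time convergence bounds for persistent contrastive divergence
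algorithms. arXiv:2510.01944, 2025.

\bibitem{wang} Z.~Wang and J.~Sirignano. Continuous-time stochastic gradient
descent for optimizing over the stationary distribution of stochastic
differential equations. arXiv:2202.06637, 2022.

\bibitem{zhu} S.~C. Zhu, Y.~Wu and D.~Mumford. Filters, random fields and maximum
entropy (FRAME). \emph{Int. J. Comput. Vis.} 27, 1998.

\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:main}}
\label{app}

The hypotheses of Theorem~\ref{thm} are in force throughout. The letter $C$
denotes a constant that depends only on $\alpha,\tm,\tN,\tb,\tM,R_\K$, and on the
exponent $q$ when there is one. Let $\rho(x)=(\bd+\norm{x-x^\star}^2)^{1/2}$. Then
$\rho\ge1$, $\norm{x}\le2\rho(x)$ and $\rho(X_0^0)\le C\bd^{1/2}$. By
\textbf{B}\ref{B2} and \textbf{B}\ref{B3},
\begin{equation}\label{eq:growth}
\norm{F}\le C\rho^\alpha,\qquad\norm{\D F}\le C\rho^{\alpha-1},\qquad
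\norm{\nabla U_\theta}\le C\rho .
\end{equation}
This is the only use of \textbf{B}\ref{B2} for $F$, so we now translate the
coordinates to have $x^\star=0$. By \textbf{B}\ref{B3}, $\nabla U_\theta$ is
$2\tN$-Lipschitz, $\pi_\theta$ has moments of all orders, and
\begin{equation}\label{eq:monotone}
\ps{\nabla U_\theta(x)-\nabla U_\theta(y)}{x-y}\ge\tm\norm{x-y}^2-2\tb\norm{x-y},
\qquad\ps{\nabla U_\theta(x)}{x}\ge-\tb\norm{x}.
\end{equation}

\subsection{The Poisson equation}

For $\theta\in\K$, let $(P_t)$ be the semigroup and
$\A_\theta=\Delta-\ps{\nabla U_\theta}{\nabla}$ the generator of the diffusion
\begin{equation}\label{eq:sde}
\dd Y_t=-\nabla U_\theta(Y_t)\,\dd t+\sqrt2\,\dd B_t .
\end{equation}
We use the following standard facts about it: $\pi_\theta$ is invariant,
$\sup_{s\le t}\norm{Y_s}$ has all moments, and the exit time from a ball is almost
surely finite. We also use the solvability of the Dirichlet problem
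\cite[Theorem 6.13]{gt}: if $\mathsf{O}$ is an open ball, $f$ is Lipschitz on
$\overline{\mathsf{O}}$ and $\varphi$ is continuous on $\partial\mathsf{O}$, then
some $v\in\mathrm{C}^2(\mathsf{O})\cap\mathrm{C}(\overline{\mathsf{O}})$ satisfies
$\A_\theta v=-f$ in $\mathsf{O}$ and $v=\varphi$ on $\partial\mathsf{O}$. None of
these facts is used quantitatively.

\begin{lemma}\label{lem:coupling}
Let $q\ge1$, $\theta\in\K$, and let $f$ be measurable with $|f|\le\rho^q$. Then,
for all $x,y\in\R^d$,
\[
\int_0^\infty|P_tf(x)-P_tf(y)|\,\dd t\le C\norm{x-y}\{\rho^q(x)+\rho^q(y)\}.
\]
\end{lemma}

\begin{proof}
We first choose two auxiliary functions. Let $a=\tb+1$, $R=(4\tb+2)/\tm$ and
$\omega(s)=\int_0^s(1+e^{a(R-u)})\,\dd u$. With $\Lambda=\omega'(0)$ we have
$0<\omega'\le\Lambda$ and $\omega(s)\le\Lambda s$ for $s\ge0$. Moreover,
\begin{equation}\label{eq:omega}
4\omega''(s)+(2\tb-\tm s)\omega'(s)\le2\tb-\tm s-(2\tb+4)e^{a(R-s)}\le-(1+\tm s/2).
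\end{equation}
For the last inequality, note that the exponential is at least $1$ if $s\le R$,
and that $\tm s/2\ge2\tb+1$ if $s\ge R$.

Next, let $V=\sigma^q$, where $\sigma(x)=(A\bd+\norm{x}^2)^{1/2}$ and $A\ge1$.
Then $\nabla V(x)=qV(x)x/\sigma^2(x)$ and $\Delta V\le q(d+q)V/\sigma^2$. From
$\sigma^2\ge Ad$ and \eqref{eq:monotone} we get
\begin{equation}\label{eq:V}
\norm{\nabla V}\le\varepsilon V,\qquad\A_\theta V\le\varepsilon V,\qquad
\text{where }\varepsilon=q(1+q+\tb)A^{-1/2}.
\end{equation}
Fix $A$, independently of $d$, so that $\Lambda\varepsilon\le\min(\tm/2,1/8)$.
Note that $\rho^q\le V\le C\rho^q$.

For $x\ne y$, let $(Y,Y')$ be the reflection coupling \cite{lr} of two solutions
of \eqref{eq:sde} started at $x$ and $y$. That is, with $S_t=\norm{Y_t-Y'_t}$ and
$\nu_t=(Y_t-Y'_t)/S_t$, the process $Y'$ is driven by
$(\mathrm{Id}-2\nu_t\nu_t^\top)\dd B_t$ until the meeting time $T\le\infty$, and
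$Y'=Y$ afterwards. Before $T$,
\[
\dd S_t=-\ps{\nu_t}{\nabla U_\theta(Y_t)-\nabla U_\theta(Y'_t)}\,\dd t
+2\sqrt2\,\ps{\nu_t}{\dd B_t},
\]
and the drift is at most $2\tb-\tm S_t$ by \eqref{eq:monotone}. Put
$W_t=V(Y_t)+V(Y'_t)$. By It\^o's formula, the drift of $\omega(S)W$ before $T$ is
at most
\[
\{4\omega''(S)+(2\tb-\tm S)\omega'(S)\}W
+\omega(S)\{\A_\theta V(Y)+\A_\theta V(Y')\}
+4\omega'(S)\ps{\nu}{\nabla V(Y)-\nabla V(Y')}.
\]
By \eqref{eq:omega} and \eqref{eq:V}, this is at most
$\{-1-\tm S/2+\Lambda\varepsilon S+4\Lambda\varepsilon\}W\le-W/2$. Stop at
$T_j=j\wedge\inf\{t:S_t\le1/j\text{ or }W_t\ge j\}$ and take expectations. Since
$\omega(S)W\ge0$ and $T_j\uparrow T$, monotone convergence gives
\[
\E\int_0^TW_t\,\dd t\le2\omega(S_0)W_0\le2\Lambda\norm{x-y}\{V(x)+V(y)\}.
\]
The lemma follows because $|P_tf(x)-P_tf(y)|\le\E[\mathbf{1}_{t<T}W_t]$.
\end{proof}

\begin{lemma}\label{lem:poisson}
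Let $\theta\in\K$ and $q\ge1$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $f$ is locally Lipschitz with polynomial growth, then
$\A_\theta u=\pi_\theta(f)-f$ has a solution $u\in\mathrm{C}^2(\R^d)$ with
polynomial growth.
\item If $u\in\mathrm{C}^2(\R^d)$ has polynomial growth and
$|\A_\theta u-c|\le\rho^q$ for some $c\in\R$, then $\norm{\nabla u}\le C\rho^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\pi_\theta(f)=0$. By invariance,
$P_tf(x)=\int\{P_tf(x)-P_tf(y)\}\,\dd\pi_\theta(y)$. Lemma~\ref{lem:coupling} then
shows that $\int_0^\infty|P_tf|\,\dd t$ has polynomial growth, and that
$u=\int_0^\infty P_tf\,\dd t$ is continuous. By Fubini's theorem
$P_tu=u-\int_0^tP_sf\,\dd s$, so $u(Y_t)+\int_0^tf(Y_s)\,\dd s$ is a martingale.

Let $\mathsf{O}$ be an open ball, let $\tau$ be its exit time, and let $v$ solve
$\A_\theta v=-f$ in $\mathsf{O}$ with $v=u$ on $\partial\mathsf{O}$. For
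$Y_0=x\in\mathsf{O}$, It\^o's formula on smaller balls and bounded convergence show
that $v(Y_{t\wedge\tau})+\int_0^{t\wedge\tau}f(Y_s)\,\dd s$ is a martingale too.
Hence $(u-v)(x)=\E[(u-v)(Y_{t\wedge\tau})]$, which tends to $0$ as $t\to\infty$.
Thus $u=v$ in $\mathsf{O}$, and $\mathsf{O}$ was arbitrary.

(b) Let $f=\A_\theta u-c$. Dynkin's formula gives
\[
u(x)-u(y)=P_tu(x)-P_tu(y)-\int_0^t\{P_sf(x)-P_sf(y)\}\,\dd s .
\]
Lemma~\ref{lem:coupling}, applied to a multiple of $u$ with a large exponent,
shows that $t\mapsto P_tu(x)-P_tu(y)$ is integrable. It therefore tends to $0$
along some sequence $t\to\infty$. The same lemma, applied to $f$, now yields
$|u(x)-u(y)|\le C\norm{x-y}\{\rho^q(x)+\rho^q(y)\}$. Let $y\to x$.
\end{proof}

By Lemma~\ref{lem:poisson}(a), for each $\theta\in\K$ there is
$\Phi_\theta\in\mathrm{C}^2(\R^d,\R^p)$ with polynomial growth such that
\begin{equation}\label{eq:poisson}
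\A_\theta\Phi_\theta=\pi_\theta(F)-F,\qquad\Phi_\theta(0)=0 .
\end{equation}

\begin{proposition}\label{prop:phi}
For all $\theta,\theta'\in\K$,
\begin{align*}
\norm{\D\Phi_\theta}&\le C\rho^\alpha,&
\norm{\D\Phi_\theta-\D\Phi_{\theta'}}&\le C\norm{\theta-\theta'}\rho^{2\alpha-1},\\
\norm{\Phi_\theta}&\le C\rho^{\alpha+1},&
\norm{\Phi_\theta-\Phi_{\theta'}}&\le C\norm{\theta-\theta'}\rho^{2\alpha}.
\end{align*}
\end{proposition}

\begin{proof}
Let $z\in\R^p$ be a unit vector. The first bound follows from \eqref{eq:growth} and
Lemma~\ref{lem:poisson}(b) applied to $\ps{z}{\Phi_\theta}$. Next,
$\nabla U_\theta-\nabla U_{\theta'}=\D F^\top(\theta-\theta')$, so that
\[
\A_\theta(\Phi_\theta-\Phi_{\theta'})
=\pi_\theta(F)-\pi_{\theta'}(F)+\D\Phi_{\theta'}\,\D F^\top(\theta-\theta').
\]
The right-hand side is a constant plus a term of norm at most
$C\norm{\theta-\theta'}\rho^{2\alpha-1}$. Lemma~\ref{lem:poisson}(b), applied to
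$\ps{z}{\Phi_\theta-\Phi_{\theta'}}$, gives the second bound. The last two follow
by integrating along the segment $[0,x]$.
\end{proof}

\subsection{Moments of the chain}

Put $h_k=m_k\gamma_k$ and $t_k=h_0+\dots+h_{k-1}$. For $t\in[t_k,t_{k+1})$, let
$t^-\le t<t^+$ be the two neighboring points of the grid
$t_k+\gamma_k\mathbb{N}$. We realize the $Z_j^k$ as the normalized increments of a
Brownian motion $B$, with filtration $(\mathcal{F}_t)$, and interpolate
\eqref{eq:soul} by
\begin{equation}\label{eq:interp}
\dd X_t=-\nabla U_{\theta_k}(X_{t^-})\,\dd t+\sqrt2\,\dd B_t,\qquad
t\in[t_k,t_{k+1}).
\end{equation}
Thus $X_{t_k+j\gamma_k}=X_j^k$, and $\theta_k$ is $\mathcal{F}_{t_k}$-measurable.

\begin{lemma}\label{lem:moments}
For all $q\ge1$, $k\ge0$ and $t\in[t_k,t_{k+1})$,
\[
\Lp{q}{\rho(X_t)}\le C\bd^{1/2},\qquad
\Lp{q}{X_t-X_{t^-}}+\Lp{q}{X_{t^+}-X_t}\le C(\bd\gamma_k)^{1/2}.
\]
\end{lemma}

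\begin{proof}
We use the familiar device of subtracting an Ornstein--Uhlenbeck process. Number
all Langevin steps consecutively, as
$x_{i+1}=x_i-\gamma\nabla U_\theta(x_i)+\sqrt{2\gamma}Z_{i+1}$, where $\gamma$ and
$\theta$ depend on $i$ and $\gamma$ is deterministic. Let $G_0=0$ and
$G_{i+1}=(1-\gamma)G_i+\sqrt{2\gamma}Z_{i+1}$. Since $2(1-\gamma)^2+2\gamma\le2$,
each $G_i$ is centered Gaussian with covariance at most $2\,\mathrm{Id}$. Hence
$\Lp{q}{G_i}\le Cd^{1/2}$. The difference $\xi_i=x_i-G_i$ satisfies
\[
\xi_{i+1}=\xi_i-\gamma\nabla U_\theta(\xi_i+G_i)+\gamma G_i .
\]
By \textbf{B}\ref{B3} and $\gamma\le\tm/\tN^2$, for every $\xi\in\R^d$,
\[
\norm{\xi-\gamma\nabla U_{1,\theta}(\xi)}^2
\le(1-2\gamma\tm+\gamma^2\tN^2)\norm{\xi}^2\le(1-\gamma\tm/2)^2\norm{\xi}^2 .
\]
Therefore
$\norm{\xi_{i+1}}\le(1-\gamma\tm/2)\norm{\xi_i}+\gamma\{(\tN+1)\norm{G_i}+\tb\}$,
whatever the value of $\theta$. Minkowski's inequality and induction give
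$\Lp{q}{\xi_i}\le C\bd^{1/2}$. This proves the first bound at the grid points. The
second bound then follows from \eqref{eq:interp}, \eqref{eq:growth} and
$\gamma_k\le1$, and it extends the first one to all $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}
\label{app:thm}

Let $\ts$ minimize $L$ on $\K$, and let
$\eta_k=H_k-\pi_{\theta_k}(F)=H_k+\nabla L(\theta_k)$ be the gradient error. Write
$Q=\bd^{\,\alpha}$.

\paragraph{Step 1: the gradient step.}
Convexity of $L$ and $\delta_{k+1}\sup_\K\norm{\nabla^2L}\le1$ give
\[
\delta_{k+1}\{L(\theta_{k+1})-L(\ts)\}
\le\delta_{k+1}\ps{\eta_k-H_k}{\theta_{k+1}-\ts}
+\tfrac12\norm{\theta_{k+1}-\theta_k}^2 .
\]
By the characterization of the projection,
\begin{align*}
-\delta_{k+1}\ps{H_k}{\theta_{k+1}-\ts}
&\le\ps{\theta_k-\theta_{k+1}}{\theta_{k+1}-\ts}\\
&=\tfrac12\big\{\norm{\theta_k-\ts}^2-\norm{\theta_{k+1}-\ts}^2
-\norm{\theta_{k+1}-\theta_k}^2\big\}.
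\end{align*}
Summing over $k$, we obtain
\begin{equation}\label{eq:regret}
\sum_{k=1}^n\delta_k\{L(\theta_k)-L(\ts)\}
\le2R_\K^2+\sum_{k=0}^{n-1}\delta_{k+1}\ps{\eta_k}{\theta_{k+1}-\ts}.
\end{equation}

\paragraph{Step 2: It\^o's formula.}
By Proposition~\ref{prop:phi}, $\Phi_\theta(x)$ and $\D\Phi_\theta(x)$ are jointly
continuous in $(\theta,x)$. Conditionally on $\mathcal{F}_{t_k}$, apply It\^o's
formula to $\Phi_{\theta_k}(X_t)$ on $[t_k,t_{k+1}]$. By \eqref{eq:poisson} and
\eqref{eq:interp}, its drift is
\[
\pi_{\theta_k}(F)-F(X_t)
+\D\Phi_{\theta_k}(X_t)\{\nabla U_{\theta_k}(X_t)-\nabla U_{\theta_k}(X_{t^-})\}.
\]
Since $h_kH_k=\int_{t_k}^{t_{k+1}}F(X_{t^+})\,\dd t$, we get
\begin{equation}\label{eq:decomp}
\eta_k=e_k+h_k^{-1}\{\Phi_{\theta_k}(X_{t_k})-\Phi_{\theta_k}(X_{t_{k+1}})\}
+h_k^{-1}M_k,
\end{equation}
where $M_k=\sqrt2\int_{t_k}^{t_{k+1}}\D\Phi_{\theta_k}(X_t)\,\dd B_t$ and
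\[
e_k=\frac1{h_k}\int_{t_k}^{t_{k+1}}\Big[F(X_{t^+})-F(X_t)
+\D\Phi_{\theta_k}(X_t)\{\nabla U_{\theta_k}(X_t)-\nabla U_{\theta_k}(X_{t^-})\}
\Big]\dd t .
\]
From \eqref{eq:growth}, Proposition~\ref{prop:phi}, Lemma~\ref{lem:moments},
H\"older's inequality and $(\alpha+1)/2\le\alpha$, we have for all $t\ge0$
\begin{equation}\label{eq:bounds}
\begin{gathered}
\Lp{2}{e_k}\le CQ\gamma_k^{1/2},\qquad
\Lp{2}{M_k}\le CQh_k^{1/2},\qquad
\Lp{2}{\theta_{k+1}-\theta_k}\le CQ\delta_{k+1},\\
\Lp{2}{\Phi_{\theta_k}(X_t)}+\Lp{2}{\rho^{2\alpha}(X_t)}\le CQ .
\end{gathered}
\end{equation}
For $M_k$ we used It\^o's isometry and the fact that the squared Frobenius norm of
$\D\Phi_\theta$ is at most $d\norm{\D\Phi_\theta}^2$. For the parameter we used
$\norm{\theta_{k+1}-\theta_k}\le\delta_{k+1}\norm{H_k}$.

\paragraph{Step 3: the three terms.}
Insert \eqref{eq:decomp} in \eqref{eq:regret}, take expectations, and recall that
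$\delta_{k+1}/h_k=w_k$ and $\norm{\theta_{k+1}-\ts}\le2R_\K$.

\emph{Discretization.} By \eqref{eq:bounds}, the terms $e_k$ contribute at most
$CQ\sum_{k=0}^{n-1}\delta_{k+1}\gamma_k^{1/2}$.

\emph{Boundary terms.} Let $g_k=\E\ps{\Phi_{\theta_k}(X_{t_k})}{\theta_k-\ts}$, so
that $|g_k|\le CQ$. Then
\begin{align*}
\E\ps{\Phi_{\theta_k}(X_{t_k})-\Phi_{\theta_k}(X_{t_{k+1}})}{\theta_{k+1}-\ts}
={}&g_k-g_{k+1}+\E\ps{\Phi_{\theta_k}(X_{t_k})}{\theta_{k+1}-\theta_k}\\
&+\E\ps{(\Phi_{\theta_{k+1}}-\Phi_{\theta_k})(X_{t_{k+1}})}{\theta_{k+1}-\ts}.
\end{align*}
The last two expectations are at most $CQ^2\delta_{k+1}$, by
Proposition~\ref{prop:phi}, \eqref{eq:bounds} and the Cauchy--Schwarz inequality.
Since $w_0\le\mathcal{V}_n$, a summation by parts gives
\[
\sum_{k=0}^{n-1}w_k(g_k-g_{k+1})
=w_0g_0+\sum_{k=1}^{n-1}(w_k-w_{k-1})g_k-w_{n-1}g_n\le CQ\,\mathcal{V}_n .
\]
The boundary terms thus contribute at most
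$CQ^2(\mathcal{V}_n+\sum_{k=0}^{n-1}\delta_{k+1}w_k)$.

\emph{Martingale.} We have $\E[M_k\,|\,\mathcal{F}_{t_k}]=0$. So, for every
$\mathcal{F}_{t_k}$-measurable $\vartheta$ with values in $\K$,
\[
w_k\E\ps{M_k}{\theta_{k+1}-\ts}=w_k\E\ps{M_k}{\theta_{k+1}-\vartheta}
\le CQw_kh_k^{1/2}\Lp{2}{\theta_{k+1}-\vartheta}.
\]
If $h_k\le1$, the choice $\vartheta=\theta_k$ gives the bound
$CQ^2\delta_{k+1}w_k$. If $h_k>1$, take the exact gradient step
$\vartheta=\Pi_\K[\theta_k-\delta_{k+1}\nabla L(\theta_k)]$. Then, by
\eqref{eq:decomp} and \eqref{eq:bounds},
\[
\Lp{2}{\theta_{k+1}-\vartheta}\le\delta_{k+1}\Lp{2}{\eta_k}
\le CQ\delta_{k+1}(h_k^{-1/2}+\gamma_k^{1/2}),
\]
which gives the bound $CQ^2(\delta_{k+1}w_k+\delta_{k+1}^2\gamma_k^{1/2})$.

Adding the three contributions and using $Q\le Q^2=\bd^{\,2\alpha}$ proves
Theorem~\ref{thm}. \qed

\subsection{Proof of Corollary~\ref{cor}}
\label{app:cor}

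We have $\delta_{k+1}^2\le\delta_1\delta_{k+1}$, so only the last two terms in
Theorem~\ref{thm} need attention. For (b), use
$\delta_{k+1}w_k\le\delta_1w_k$ and $\mathcal{V}_n\le2\sum_{k=0}^{n-1}w_k$. For
(a), we have $\delta_{k+1}w_k\le\delta_{k+1}^2/\gamma_k$ and
\[
|w_{k+1}-w_k|\le\frac{|\delta_{k+2}-\delta_{k+1}|}{\gamma_k}
+\delta_{k+2}\Big(\frac1{\gamma_{k+1}}-\frac1{\gamma_k}\Big)
\le\kappa\frac{\delta_{k+1}^2}{\gamma_k}
+\delta_{k+1}\frac{\gamma_k-\gamma_{k+1}}{\gamma_{k+1}^2}.
\]
Hence
$\mathcal{V}_n\le w_n+\sum_{k=0}^{n-1}|w_{k+1}-w_k|\le(1+\kappa)T_n$. In both
cases, dividing by $\sum_{k=1}^n\delta_k$ gives the claim. \qed

\end{document}
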